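\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Extremal multipliers of Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scalar Pick property in two ways: by the quasi-extremity of all norm one multipliers on finite sets, and by a factorization of inner-outer type. We show that every Pick space, complete or not, has the column-row property with constant $1$, and that its quasi-extreme multipliers are exactly the extreme points of the unit ball of its multiplier algebra. We also construct a Pick space of holomorphic functions in the disk which is not a complete Pick space in any equivalent norm.
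\end{abstract}

\maketitle

\section{Introduction}

In \cite{JM}, Jury and Martin proved that a contractive multiplier $b$ of the Drury-Arveson space is {\em quasi-extreme} precisely when it cannot be enlarged to a contractive column by a nonzero multiplier. They deduced that quasi-extreme multipliers are extreme points, and left the converse open. Hartz \cite{Har} settled it by showing that in a complete Pick space every contractive column of multipliers is also a contractive row.

Both proofs depend on Pick interpolation for matrices of all sizes. By the theorems of McCullough \cite{McC}, Quiggin \cite{Qui} and Agler and McCarthy \cite{AM}, this hypothesis identifies the space with a restriction of the Drury-Arveson space, where one has free liftings, transfer functions and the automorphisms of the ball. The original, scalar Pick property is strictly weaker \cite{Qui-thesis,Ser}, and then none of these tools is available. Our main result is that the scalar property nevertheless has a structure theory of its own. Throughout, $\cH$ is a reproducing kernel Hilbert space on a set $X$, normalized at a point $x_0$, with linearly independent kernel functions. (See Section~\ref{sec:review} for the terminology.)

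\begin{thm}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(i)] $\cH$ has the scalar Pick property.
\item[(ii)] $\cH$ has the Pick property for columns of every length.
\item[(iii)] For each finite set $Y\ni x_0$, every multiplier of the restriction $\cH_Y$ which has multiplier norm one is quasi-extreme.
\item[(iv)] Every $f\in\cH\otimes\ell^2$ factors as $f=\Phi F$, where $\Phi$ is a contractive column multiplier, $F\in\cH$, and $\|F\|=\|f\|$.
\end{itemize}
\end{thm}

For complete Pick spaces, the factorization (iv) was discovered by Jury and Martin \cite{JM-weak,JM-Smirnov}, using the Fock space. Theorem~\ref{thm:main} determines exactly the class of spaces in which it holds. The same method extends the main theorems of \cite{JM} and \cite{Har} to this class.

\begin{thm}\label{thm:extreme}
Suppose that $\cH$ has the scalar Pick property.
\begin{itemize}
\item[(a)] If $\varphi_1,\varphi_2,\dots$ are multipliers and $\sum_j M_{\varphi_j}^*M_{\varphi_j}\leq I$, then $\sum_j M_{\varphi_j}M_{\varphi_j}^*\leq I$.
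\item[(b)] For a contractive multiplier $b$, the following are equivalent: $b$ is an extreme point of the unit ball of the multiplier algebra; $b$ is quasi-extreme; no nonzero multiplier $a$ satisfies
\begin{equation}\label{eq:column}
M_a^*M_a+M_b^*M_b\leq I.
\end{equation}
\end{itemize}
\end{thm}

Our proof of (a) is independent of Hartz's, which uses a Schur algorithm in the ball. We show that on a finite set, every contractive unital representation of the multiplier algebra is automatically contractive on columns, and we apply this to the transpose.

The next corollary is known for complete Pick spaces \cite{AHMR-Smirnov,JM-Smirnov,JM-weak,Har}. The deduction given by Jury and Martin now applies in general, and is short enough to include at once.

\begin{cor}
Suppose that $\cH$ has the scalar Pick property. Then every $f\in\cH$ is a quotient $b/a$ of contractive multipliers, with $\|1/a\|^2=1+\|f\|^2$. Moreover, if $\sum_j\|f_j\|\|g_j\|\leq1$, then $\sum_jf_jg_j$ is a product of two functions in the unit ball of $\cH$.
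\end{cor}
\begin{proof}
For the first statement, factor the column $(1,f)^T$ as $(a,b)^TF$. For the second, rescale so that $\|f_j\|=\|g_j\|$, and factor $(f_j)=\Phi F$ and $(g_j)=\Psi G$. Then $\sum_j f_jg_j=(\Phi^T\Psi F)\,G$, and $\Phi^T\Psi$ is a contractive multiplier by Theorem~\ref{thm:extreme}(a).
\end{proof}

The Toeplitz corona theorem and the description of interpolating sequences also carry over (Corollary~\ref{cor:further}). Although condition (iii) is not a single positivity test, as the McCullough-Quiggin criterion is, it can be easy to check. With its help we show that the Pick spaces form a much larger class than the complete Pick spaces, even up to isomorphism.

\begin{thm}\label{thm:examples}\
\begin{itemize}
\item[(a)] If $\cH$ is closed under pointwise multiplication, then it has the scalar Pick property in an equivalent Hilbert space norm.
\item[(b)] There is a weighted Hardy space on the disk $\D$ which has the scalar Pick property, but is not a complete Pick space in any equivalent norm.
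\item[(c)] For each $t\geq1$, there is an equivalent Hilbert space norm on $H^2(\D)$ which has the $s\times t$ Pick property for all $s$, but not the $1\times(t+1)$ Pick property.
\end{itemize}
\end{thm}

Thus the columns in Theorem~\ref{thm:main}(ii) cannot be replaced by rows, and no fixed matrix size implies the complete Pick property. We are not aware of any earlier example of a Pick space of holomorphic functions on a domain which fails to be complete.

Section~\ref{sec:review} fixes notation and restates condition (iii) in terms of multipliers with positive real part. The central argument, which is finite dimensional and topological, is in Section~\ref{sec:outer}. The three nontrivial implications in Theorem~\ref{thm:main} are Propositions~\ref{prop:pick-qe}, \ref{prop:qe-factor} and \ref{prop:factor-pick}. In Section~\ref{sec:a} we construct the function $a$ and prove Theorem~\ref{thm:extreme}, and Section~\ref{sec:examples} contains the examples.

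\section{Pick spaces, multipliers, and quasi-extremity}\label{sec:review}

Let $k(x,y)=k_y(x)$ be the kernel of $\cH$; normalization at $x_0$ means that $k_{x_0}=1$. We write $\hat k_x=k_x/\|k_x\|$, and $g\otimes g$ for the operator $f\mapsto\ip fg g$. For a finite set $Y\subset X$, let $\cH_Y$ be the space with kernel $k|_{Y\times Y}$, and let $\|\cdot\|_Y$ be its norm. Every function on $Y$ belongs to $\cH_Y$ and is a multiplier of it. Restriction $\cH\to\cH_Y$ is a coisometry with initial space $K_Y=\operatorname{span}\{k_y:y\in Y\}$. In particular each element of $\cH_Y$ has a unique norm preserving extension, and $M_b^*|_{K_Y}$ is identified with $M_{b|_Y}^*$.

An $s\times t$ matrix function $W$ is a contractive multiplier from $\cH\otimes\C^t$ to $\cH\otimes\C^s$ exactly when
\begin{equation}\label{eq:pick}
(I-W(x)W(y)^*)\,k(x,y)
\end{equation}
is a positive kernel. The space $\cH$ has the {\em $s\times t$ Pick property} if, for each finite $S\subset X$, every contractive $s\times t$ multiplier of $\cH_S$ extends to a contractive multiplier of $\cH$. Columns correspond to $t=1$. We allow $s=\infty$, with $\C^\infty=\ell^2$; this case follows from the finite ones, because finitely many data have their ranges in a finite dimensional subspace. We call $\cH$ a {\em Pick space} if it has the scalar ($1\times1$) property, and a {\em complete Pick space} if it has all of them. The book \cite{AM-book} is a general reference.

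We often pass from finite sets to $X$ {\em by compactness}. This refers to the following standard consequence of Tychonoff's theorem. If $W_Y$ is a contractive multiplier of $\cH_Y$ for all sufficiently large finite $Y$, then a subnet of $(W_Y)$ converges weakly at each point, and the limit is a contractive multiplier of $\cH$. Likewise, if $\|F_Y\|_Y\leq C$, then a subnet converges pointwise to some $F\in\cH$ with $\|F\|\leq C$.

For a contractive scalar multiplier $b$, the de Branges-Rovnyak space $\cH(b)$ has kernel $k^b(x,y)=(1-b(x)\ov{b(y)})k(x,y)$. It is the range of $(I-M_bM_b^*)^{1/2}$, with the range norm $\|\cdot\|_b$. We call $b$ {\em quasi-extreme} if $b\notin\cH(b)$. For the Drury-Arveson space this is one of the equivalent conditions in \cite[Proposition 2.2]{JM}. The same definitions, and the next lemma, apply to $\cH_Y$ when $x_0\in Y$.

\begin{lem}\label{lem:zeros}
A contractive multiplier which has modulus one at some point is constant. The kernel of a Pick space has no zeros.
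\end{lem}
\begin{proof}
If $|b(x)|=1$, then the positive kernel $k^b$ vanishes at $(x,x)$, hence at $(x,x_0)$, so $b(x_0)=b(x)$. Then $k^b$ vanishes at $(x_0,x_0)$, hence at every $(y,x_0)$, and $b$ is constant. If $k(x,y)=0$, the data $b(x)=1$, $b(y)=-1$ make (\ref{eq:pick}) positive, but by the first part they have no contractive extension.
\end{proof}

Now fix a set $Y$ with $n<\infty$ points, and a point $o\in Y$ such that $k_o$ has no zeros on $Y$. Thus we may take $o=x_0$ if $x_0\in Y$, and in a Pick space $o$ is arbitrary. For $h\in\C^Y$ put $A_h=\re M_h$, acting on $\cH_Y$, and let
\begin{equation*}
\cS=\{A_h:h\in\C^Y\}.
\end{equation*}
This is a real vector space containing $I$. A real linear functional $\sigma$ on $\cS$ is {\em faithful} if $\sigma(A)>0$ for each nonzero positive $A\in\cS$. In that case $\sigma(A)\geq\eps\|A\|$ for some $\eps>0$ and all positive $A\in \cS$, so the faithful functionals form an open convex subset $\Sigma$ of $\cS^*$. For $g\in\cH_Y$ and $x\in Y$ define
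\begin{equation*}
\sigma_g(A)=\ip{Ag}g,\qquad \ev_x(A_h)=\sigma_{\hat k_x}(A_h)=\re h(x).
\end{equation*}

\begin{lem}\label{lem:faithful}
Each $\ev_x$ is faithful, and $\dim\cS=2n-1$.
\end{lem}
\begin{proof}
Suppose $A_h\geq0$ and $\re h(x)=0$. Then $0=2A_hk_x=(h+\ov{h(x)})k_x$. Evaluating at $o$ gives $\re h(o)=0$. Hence also $(h+\ov{h(o)})k_o=0$, so $h$ is an imaginary constant and $A_h=0$. This proves the first claim, and shows that the kernel of $h\mapsto A_h$ is $i\mathbb R$.
\end{proof}

We will use quasi-extremity through the following condition on $Y$:
\begin{equation}\tag{$Q_o$}
\text{every singular positive $A\in\cS$ has a null vector $g$ with $g(o)\neq0$.}
\end{equation}
The translation is the Cayley transform argument of \cite[Lemma 3.1]{JM}.

\begin{lem}\label{lem:Q}
Let $x_0\in Y$. Then $Y$ satisfies $(Q_{x_0})$ if and only if every multiplier of $\cH_Y$ of norm one is quasi-extreme.
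\end{lem}
\begin{proof}
Unimodular constants are quasi-extreme, and the requirement in $(Q_{x_0})$ is trivial for $A=0$, so we leave these cases aside. For $|b|<1$ and $h=(1+b)/(1-b)$ we have
\begin{equation*}
I-M_bM_b^*=M_{1-b}A_hM_{1-b}^*.
\end{equation*}
By Lemmas~\ref{lem:zeros} and \ref{lem:faithful}, the remaining multipliers $b$ of norm one therefore correspond to the functions $h$ for which $A_h$ is positive, singular and nonzero. Moreover $\cH(b)=(1-b)\ran A_h$. All null vectors of $A_h$ vanish at $x_0$ if and only if $1=k_{x_0}\in\ran A_h$, that is, $1-b\in\cH(b)$. Since $1-\ov{b(x_0)}b=k^b_{x_0}\in\cH(b)$ and $b(x_0)\neq1$, this is equivalent to $b\in\cH(b)$.
\end{proof}

\section{Outer functions on a finite set}\label{sec:outer}

We keep the notation above and work in $\cH_Y$. An outer function in $H^2(\D)$ has the largest modulus at the origin among all functions with the same boundary modulus. Aleman, Hartz, McCarthy and Richter \cite{AHMR-outer} found that the scalar factor in the Jury-Martin factorization can be described in the same way, with $\sigma_g$ in the role of the boundary modulus. We take this extremal property as a definition. For $\sigma\in\Sigma$ let
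\begin{equation}\label{eq:m}
m(\sigma)=\min\{\sigma(A):A\in\cS,\ A\geq k_o\otimes k_o\}.
\end{equation}
The operator $k(o,o)I$ is admissible here, and by faithfulness the minimum is attained and is positive. The function $m$ is concave on the open convex set $\Sigma$, so it is continuous. Clearly $|g(o)|^2\leq m(\sigma_g)$ whenever $\sigma_g\in\Sigma$. Put
\begin{equation*}
\cU=\{g\in\cH_Y:\sigma_g\in\Sigma\},\qquad \cO=\{g\in\cU:|g(o)|^2=m(\sigma_g)\},
\end{equation*}
and call the elements of $\cO$ {\em outer}. Outer functions do not vanish at $o$. The function $\hat k_o$ is outer, since $m(\ev_o)\leq k(o,o)=|\hat k_o(o)|^2$.

\begin{lem}\label{lem:outer}
Assume $(Q_o)$. For each $\sigma\in\Sigma$ there is a unique outer function $F=F_\sigma$ with $\sigma_F=\sigma$ and $F(o)>0$. It depends continuously on $\sigma$. The set $\cO$ is both open and closed in $\cU$.
\end{lem}
\begin{proof}
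Let $A$ attain the minimum in (\ref{eq:m}). Every null vector of $A$ vanishes at $o$, so $A$ is invertible by $(Q_o)$. Consequently
\begin{equation}\label{eq:line}
\ker(A-k_o\otimes k_o)\subset\C\,A^{-1}k_o.
\end{equation}
On the self-adjoint operators, consider the sublinear functional
\begin{equation*}
p(B)=\inf\{\sigma(A'):A'\in\cS,\ A'\geq B\}.
\end{equation*}
By the Hahn-Banach theorem there is a self-adjoint $\rho$ such that $\tr(\rho B)\leq p(B)$ for all $B$, with equality at $B=k_o\otimes k_o$. Since $p(B)\leq0$ for $B\leq0$, we have $\rho\geq0$. Since $p=\sigma$ on the subspace $\cS$, we have $\tr(\rho B)=\sigma(B)$ for $B\in\cS$. Therefore
\begin{equation*}
\tr\big(\rho(A-k_o\otimes k_o)\big)=\sigma(A)-m(\sigma)=0,
\end{equation*}
and (\ref{eq:line}) shows that $\rho=F\otimes F$ for some $F$. This $F$ satisfies $\sigma_F=\sigma$ and $|F(o)|^2=m(\sigma)$, and we may arrange that $F(o)>0$.

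Any outer $g$ with $\sigma_g=\sigma$ satisfies $\ip{(A-k_o\otimes k_o)g}{g}=0$, so by (\ref{eq:line}) it is a unimodular multiple of $F$. This proves uniqueness. If $\sigma_j\to\sigma$ in $\Sigma$, then $\|F_{\sigma_j}\|^2=\sigma_j(I)$ is bounded, and every cluster point of $F_{\sigma_j}$ equals $F_\sigma$ by uniqueness and the continuity of $m$. So $F_\sigma$ is continuous in $\sigma$. The continuity of $m$ also shows that $\cO$ is closed in $\cU$.

Finally, $\sigma\mapsto F_\sigma$ is a continuous injection of $\Sigma$ into the real hyperplane $\{F:F(o)\in\mathbb R\}$. Both have dimension $2n-1$, by Lemma~\ref{lem:faithful}. By Brouwer's invariance of domain theorem, the image is open in this hyperplane. A function $g$ is outer exactly when $g(o)\ne0$ and $(|g(o)|/g(o))\,g$ lies in the image, so $\cO$ is open.
\end{proof}

The next proposition is the key to the paper. Note that $\pi$ is not assumed to be completely contractive.

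\begin{prop}\label{prop:key}
Assume $(Q_o)$. Let $\cK$ be a Hilbert space, and let $\pi:\C^Y\to B(\cK)$ be a unital algebra homomorphism with $\|\pi(\varphi)\|\leq\|M_\varphi\|$ for all $\varphi$. Then for each $\xi\in\cK$ there are $F\in\cH_Y$ and a contraction $T:\cH_Y\to\cK$ such that
\begin{equation*}
TF=\xi,\qquad \|F\|=\|\xi\|,\qquad TM_\varphi=\pi(\varphi)T\quad\text{for all }\varphi\in\C^Y.
\end{equation*}
In particular, for all $\varphi$,
\begin{equation}\label{eq:dominate}
\|\pi(\varphi)\xi\|\leq\|\varphi F\|\qquad\text{and}\qquad\ip{\pi(\varphi)\xi}\xi=\ip{\varphi F}F.
\end{equation}
\end{prop}
\begin{proof}
If $A_h\geq0$, then $\|e^{-r\pi(h)}\|\leq\|e^{-rM_h}\|\leq1$ for all $r>0$. Hence
\begin{equation}\label{eq:positive}
A_h\geq0\quad\Longrightarrow\quad\re\pi(h)\geq0.
\end{equation}
For parameters $(\tau,c)\in[0,\infty)\times(0,\infty)^Y$, define a Hermitian form on $\C^Y$ by
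\begin{equation*}
q(\varphi,\psi)=\tau\ip{\pi(\varphi)\xi}{\pi(\psi)\xi}+\sum_{x\in Y}c_x\varphi(x)\ov{\psi(x)}.
\end{equation*}
For every $\varphi\neq0$, the functional
\begin{equation}\label{eq:state}
A_h\longmapsto\re q(h\varphi,\varphi)=\tau\re\ip{\pi(h)\pi(\varphi)\xi}{\pi(\varphi)\xi}+\sum_xc_x|\varphi(x)|^2\ev_x(A_h)
\end{equation}
is well defined and faithful, by (\ref{eq:positive}) and Lemma~\ref{lem:faithful}. Let $F=F_{\tau,c}$ be the outer function which Lemma~\ref{lem:outer} assigns to this functional when $\varphi=1$. It depends continuously on $(\tau,c)$. By complex linearity, $\ip{hF}F=q(h,1)$ for all $h$. In other words, the constants lie in the null space $\mathcal N$ of the Hermitian form
\begin{equation*}
D_{\tau,c}(\varphi,\psi)=\ip{\varphi F}{\psi F}-q(\varphi,\psi).
\end{equation*}

We claim that $\mathcal N$ contains nothing else. If $\varphi\in\mathcal N$ is nonzero, then $D_{\tau,c}(h\varphi,\varphi)=0$ for all $h$, so $\sigma_{\varphi F}$ is the faithful functional (\ref{eq:state}). Thus $\varphi\mapsto\varphi F$ maps $\mathcal N\setminus\{0\}$ into $\cU$. Now $\mathcal N$ is a complex vector space, so $\mathcal N\setminus\{0\}$ is connected, and the image of $1$ is outer. Since $\cO$ is open and closed in $\cU$, the function $\varphi F$ is outer for every nonzero $\varphi\in\mathcal N$. In particular no nonzero element of $\mathcal N$ vanishes at $o$. Hence $\dim\mathcal N=1$, as claimed.

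It follows that the restriction of $D_{\tau,c}$ to $E=\{\varphi:\varphi(o)=0\}$ is nondegenerate for all values of the parameters. Its signature is therefore independent of $(\tau,c)$. To compute the signature, take $\tau=0$ and $c_o=1$, and let the other $c_x$ tend to $0$. Then $F_{\tau,c}\to F_{\ev_o}=\hat k_o$, and for $\varphi\in E$ we get $D_{\tau,c}(\varphi,\varphi)\to\|\varphi\hat k_o\|^2$. The limit is positive definite, since $k_o$ has no zeros. We conclude that $D_{\tau,c}\geq0$ for all $(\tau,c)$.

Now take $\tau=1$ and all $c_x$ equal to $\eps$, and call the resulting function $F_\eps$. We have shown that
\begin{equation*}
\|\pi(\varphi)\xi\|^2+\eps\sum_x|\varphi(x)|^2\leq\|\varphi F_\eps\|^2,
\end{equation*}
with equality for $\varphi=1$. So $F_\eps$ has no zeros, and $T_\eps(\varphi F_\eps)=\pi(\varphi)\xi$ defines an intertwining contraction of $\cH_Y$ into the finite dimensional space $\pi(\C^Y)\xi$. Any cluster point $(F,T)$ of $(F_\eps,T_\eps)$ as $\eps\to0$ has the required properties. Since $T$ is a contraction and $\|TF\|=\|F\|$, we have $T^*\xi=F$, and (\ref{eq:dominate}) follows.
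\end{proof}

{\em Remark:} The argument is in the spirit of proofs of the Perron-Frobenius theorem by continuation, where the leading eigenvalue can never collide with another one. A related link between eigenvalue multiplicities and the convexity of joint numerical ranges is studied in \cite{GJK}.

We can now prove that (i) implies (iii) in Theorem~\ref{thm:main}. In view of Lemma~\ref{lem:Q}, this is contained in the following statement.

\begin{prop}\label{prop:pick-qe}
In a Pick space, $(Q_o)$ holds for every finite set $Y$ and every $o\in Y$.
\end{prop}
\begin{proof}
We use induction on $n=|Y|$, the case $n=1$ being trivial. Let $n\geq2$, and suppose that $A=A_h$ is positive and singular on $\cH_Y$, and that
\begin{equation*}
\ker A\subset\cK:=\{g\in\cH_Y:g(o)=0\}.
\end{equation*}
Put $S=Y\setminus\{o\}$. The algebra $\C^S$ acts on $\cK$ by pointwise multiplication. By the Pick property, a contractive multiplier of $\cH_S$ extends to a contractive multiplier of $\cH_Y$, and so acts contractively on $\cK$. By the induction hypothesis we may apply Proposition~\ref{prop:key}, on the set $S$, to this action.

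Let $g\in\ker A$ be a unit vector. We obtain a unit vector in $\cH_S$ satisfying (\ref{eq:dominate}) with $\xi=g$; let $F$ be its norm preserving extension to $Y$. Since $F\in K_S$,
\begin{equation*}
\ip{hF}F_Y=\ip{hF}F_S=\ip{hg}g_Y.
\end{equation*}
Taking real parts and using $A\geq0$, we find that $F\in\ker A$. Moreover, if $\delta_x$ denotes the indicator function of $x$, then (\ref{eq:dominate}) gives
\begin{equation}\label{eq:gain}
|g(x)|\,\|\delta_x\|_Y\leq|F(x)|\,\|\delta_x\|_S\qquad(x\in S).
\end{equation}

There is a point $x\in S$ with $\ip{\delta_x}{\delta_o}_Y\neq0$. Otherwise $\delta_o$ would be orthogonal to $\cK$, and hence a multiple of $k_o$, which has no zeros. For this $x$, the function $\delta_x$ is not in $K_S=\{\delta_o\}^\perp$, so $\|\delta_x\|_S<\|\delta_x\|_Y$.

The compression of $A$ to $K_S$ is $A_{h|_S}$. It is positive, and it is singular because $F$ lies in its kernel. By the induction hypothesis it has a null vector which does not vanish at $x$, and since $A\geq0$ this is also a null vector of $A$. Thus the maximum of $|g(x)|$ over unit vectors $g\in\ker A$ is positive. If $g$ attains this maximum, then (\ref{eq:gain}) produces a unit vector $F\in\ker A$ with $|F(x)|>|g(x)|$, a contradiction.
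\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

Since (ii) trivially implies (i), two implications remain.

\begin{prop}\label{prop:qe-factor}
In Theorem~\ref{thm:main}, (iii) implies (iv).
\end{prop}
\begin{proof}
Let $f\in\cH\otimes\ell^2$ and let $Y\ni x_0$ be finite. By Lemma~\ref{lem:Q} we may apply Proposition~\ref{prop:key} with $\cK=\cH_Y\otimes\ell^2$, $\pi(\varphi)=M_\varphi\otimes I$ and $\xi=f|_Y$. The intertwining contraction $T$ is multiplication by the column $\Phi_Y=T1$. Hence $f|_Y=\Phi_YF_Y$ with $\|F_Y\|_Y\leq\|f\|$. By compactness $f=\Phi F$, with $\Phi$ contractive and $\|F\|\leq\|f\|$. The reverse inequality is automatic.
\end{proof}

The passage from factorization to interpolation is a duality argument of the kind introduced by Sarason \cite{Sar-interp}; compare \cite{DH}. We state it in a form which will be used again.

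\begin{lem}\label{lem:minimax}
Assume (iv). Let $Y$ be finite, let $s<\infty$, and let $\cC$ be an affine space of $\C^s$-valued functions on $Y$. Suppose that for each $F\in\cH_Y$ without zeros there is $V\in\cC$ with $\|VF\|_Y\leq\|F\|_Y$. Then $\cC$ contains a contractive column multiplier of $\cH_Y$.
\end{lem}
\begin{proof}
Let $\Omega$ be the set of self-adjoint operators $B$ on $\cH_Y$ such that $B\geq M_V^*M_V$ for some $V\in\cC$. This set is closed, and it is convex because $V\mapsto\|Vg\|_Y^2$ is convex for each $g$. Suppose $I\notin\Omega$. Then there are a self-adjoint $\rho$ and an $\eta>0$ such that
\begin{equation*}
\tr(\rho B)\geq\tr\rho+\eta\qquad(B\in\Omega).
\end{equation*}
Since $\Omega$ is stable under the addition of positive operators, $\rho\geq0$. Adding a small multiple of $I$ and decreasing $\eta$, we may assume that $\rho$ is invertible. Write $\rho=\sum_if_i\otimes f_i$, where the $f_i$ form a basis of $\cH_Y$.

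Apply (iv) to the norm preserving extension of the column $(f_i)$, and restrict to $Y$. This gives $(f_i)=\Phi F$, with $\Phi$ contractive and $\|F\|_Y^2\leq\tr\rho$. The $f_i$ have no common zero, so $F$ has no zeros. For the function $V=(V_j)\in\cC$ supplied by the hypothesis,
\begin{equation*}
\tr(\rho M_V^*M_V)=\sum_{i,j}\|V_jf_i\|_Y^2=\sum_j\|\Phi V_jF\|_Y^2\leq\|VF\|_Y^2\leq\tr\rho,
\end{equation*}
which is a contradiction.
\end{proof}

\begin{prop}\label{prop:factor-pick}
In Theorem~\ref{thm:main}, (iv) implies (ii).
\end{prop}
\begin{proof}
Let $W:S\to\C^s$ be a contractive column multiplier of $\cH_S$, with $S$ and $s$ finite. For a finite set $Y\supset S$, let $\cC$ consist of all extensions of $W$ to $Y$. If $F\in\cH_Y$ has no zeros, let $G$ be the norm preserving extension of $WF|_S$ to $Y$. Then $V=G/F$ belongs to $\cC$, and $\|VF\|_Y=\|WF\|_S\leq\|F\|_Y$. By Lemma~\ref{lem:minimax}, $W$ extends contractively to $Y$, and by compactness it extends to $X$.
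\end{proof}

\section{Rows, columns, and the $a$-function}\label{sec:a}

In this section $\cH$ is a Pick space.

\begin{proof}[Proof of Theorem~\ref{thm:extreme}(a)]
It suffices to prove the statement in $\cH_Y$, for $Y$ finite. Let $\cK$ be the complex conjugate of the Hilbert space $\cH_Y$, and put $\pi(\varphi)\ov g=\ov{M_\varphi^*g}$. This map is linear, unital and isometric, and it is multiplicative because the multipliers commute. Given $g\in\cH_Y$, Propositions~\ref{prop:pick-qe} and \ref{prop:key} provide $F$ with $\|F\|=\|g\|$ and $\|M_\varphi^*g\|\leq\|\varphi F\|$ for all $\varphi$. Thus
\begin{equation*}
\sum_j\|M_{\varphi_j}^*g\|^2\leq\sum_j\|\varphi_jF\|^2\leq\|F\|^2=\|g\|^2.\qedhere
\end{equation*}
\end{proof}

Fix a contractive multiplier $b$. For $f\in\cH$ and $x\in X$ put
\begin{equation*}
\Delta(f)=\|f\|^2-\|bf\|^2,\qquad\theta(x)=\inf\{\Delta(f):f(x)=1\}.
\end{equation*}
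The next two lemmas take the place of the transfer function realization and of the free lifting argument in \cite{JM}, respectively.

\begin{lem}\label{lem:a}
For each $x\in X$, the maximum of $|a(x)|^2$ over all multipliers $a$ satisfying (\ref{eq:column}) is $\theta(x)k(x,x)$.
\end{lem}
\begin{proof}
If $a$ satisfies (\ref{eq:column}) and $f(x)=1$, then $|a(x)|^2\leq k(x,x)\|af\|^2\leq k(x,x)\Delta(f)$. This gives the upper bound.

To attain it, let $Y\ni x$ be finite, and let $\cC$ be the set of columns $(b,a)^T$ on $Y$ with $a(x)=(\theta(x)k(x,x))^{1/2}$. Given $F\in\cH_Y$ without zeros, choose
\begin{equation*}
a=\theta(x)^{1/2}F(x)\,\hat k_x/F.
\end{equation*}
Then $(b,a)^T\in\cC$. If $\widetilde F\in\cH$ is the norm preserving extension of $F$, we have
\begin{equation*}
\|aF\|_Y^2=\theta(x)|F(x)|^2\leq\Delta(\widetilde F)\leq\|F\|_Y^2-\|bF\|_Y^2.
\end{equation*}
Lemma~\ref{lem:minimax} and compactness finish the proof.
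\end{proof}

\begin{lem}\label{lem:move}
If $\theta(x_0)=0$, then $\theta(x)=0$ for all $x\in X$.
\end{lem}
\begin{proof}
Choose $u_j\in\cH$ with $u_j(x_0)=1$ and $\Delta(u_j)\to0$, and suppose that $\theta(x)>0$. Then $u_j(x)\to0$. Given $f$ with $f(x)=1$, put $g_j=f-f(x_0)u_j$. We have $g_j(x_0)=0$ and $g_j(x)\to1$, and $\Delta(g_j)\to\Delta(f)$ because $\Delta^{1/2}$ is a seminorm. Let $a$ attain the maximum in Lemma~\ref{lem:a} at $x$. Since $ag_j$ vanishes at $x_0$,
\begin{equation*}
|a(x)g_j(x)|^2=|\ip{ag_j}{k_x-1}|^2\leq(k(x,x)-1)\,\Delta(g_j).
\end{equation*}
Let $j\to\infty$ and take the infimum over $f$. The result is $k(x,x)\theta(x)\leq(k(x,x)-1)\theta(x)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}(b)]
We have $\theta(x_0)>0$ if and only if $1=k_{x_0}$ lies in the range of $(I-M_b^*M_b)^{1/2}$, and then the square of its range norm is $1/\theta(x_0)$. For any contraction $T$, a vector $u$ lies in the range of $(I-T^*T)^{1/2}$ if and only if $Tu$ lies in the range of $(I-TT^*)^{1/2}$, and the square of the first range norm exceeds the square of the second by $\|u\|^2$ \cite[(I-8)]{Sar-book}. So $\theta(x_0)>0$ if and only if $b\in\cH(b)$, in which case
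\begin{equation}\label{eq:a0}
\theta(x_0)=\frac1{1+\|b\|_b^2}.
\end{equation}
By Lemmas~\ref{lem:a} and \ref{lem:move}, $b$ is therefore quasi-extreme if and only if (\ref{eq:column}) forces $a=0$.

The rest is due to Jury and Martin (see \cite{JM,Har}). If $b\pm a$ are both contractive, the parallelogram law gives (\ref{eq:column}). Conversely, suppose $a\neq0$ satisfies (\ref{eq:column}). By part (a), also $M_aM_a^*+M_bM_b^*\leq I$. For unit vectors $f,g$ and $r=|\ip{bf}g|$, both $\|af\|^2$ and $\|M_a^*g\|^2$ are then at most $1-r^2$. Hence
\begin{equation*}
|\ip{(b\pm\tfrac12a^2)f}g|\leq r+\tfrac12(1-r^2)\leq1,
\end{equation*}
and $b$ is not an extreme point.
\end{proof}

{\em Remark:} For the Drury-Arveson space, the right side of (\ref{eq:a0}) is the number $|a_0|^2$ computed in \cite{JM}. By Lemma~\ref{lem:a}, it is the largest possible value of $|a(x_0)|^2$ in every Pick space.

\subsection{Two further consequences}
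For complete Pick spaces, the two statements below are proved in \cite{BTV} and \cite{AHMR-interp} respectively. For the second we follow the approach through columns and rows in \cite{AM-book,AHMR-interp,Har}.

\begin{cor}\label{cor:further}
Let $\cH$ be a Pick space.
\begin{itemize}
\item[(a)] If $f_1,\dots,f_s$ are multipliers with $\sum_jM_{f_j}M_{f_j}^*\geq I$, then there is a contractive column multiplier $(g_j)$ with $\sum_jf_jg_j=1$.
\item[(b)] A sequence $(x_i)$ is interpolating for the multiplier algebra if and only if
\begin{equation*}
\sup_{i\neq j}|\ip{\hat k_{x_i}}{\hat k_{x_j}}|<1\qquad\text{and}\qquad\sum_i|\ip f{\hat k_{x_i}}|^2\leq C\|f\|^2
\end{equation*}
for some $C$ and all $f\in\cH$.
\end{itemize}
\end{cor}
\begin{proof}
(a) On a finite set $Y$, the hypothesis allows us to write each $F\in\cH_Y$ as $\sum_j f_jG_j$ with $\|G\|_Y\leq\|F\|_Y$. Apply Lemma~\ref{lem:minimax} with $\cC=\{V:\sum_j f_jV_j=1\}$ and $V=G/F$, and then use compactness.

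(b) Necessity holds in every reproducing kernel Hilbert space \cite[Chapter 9]{AM-book}. For sufficiency, put $\gamma_{ij}=|\ip{\hat k_{x_i}}{\hat k_{x_j}}|$. Since $\sum_j\gamma_{ij}^2\leq C$ and $\sup_{i\ne j}\gamma_{ij}<1$, there is $\eta>0$ with $\prod_{j\neq i}(1-\gamma_{ij}^2)^{1/2}\geq\eta$ for all $i$. The Pick property gives a contractive multiplier equal to $0$ at $x_j$ and to $(1-\gamma_{ij}^2)^{1/2}$ at $x_i$. Taking products and limits, and rescaling, we obtain contractive multipliers $\psi_i$ with $\psi_i(x_j)=\eta\delta_{ij}$.

Let $(e_j)$ be the standard basis of $\ell^2$. For $f\in\cH$, the column with entries $\ip f{\hat k_{x_i}}\psi_i\hat k_{x_i}$ has norm at most $C^{1/2}\|f\|$, and its value at $x_j$ is $\eta f(x_j)e_j$. So the data $x_j\mapsto\eta C^{-1/2}e_j$ define a contractive multiplier on each finite part of the sequence. By Theorem~\ref{thm:main}(ii) and compactness, there is a bounded column multiplier $(\varphi_i)$ with $\varphi_i(x_j)=\delta_{ij}$. The corresponding row is bounded by Theorem~\ref{thm:extreme}(a). Hence for $w\in\ell^\infty$ the function $\sum_iw_i\varphi_i^2$ is a multiplier, and it takes the value $w_j$ at $x_j$.
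\end{proof}

\section{Pick spaces which are not complete}\label{sec:examples}

\begin{prop}\label{prop:algebra}
Suppose there is $c<1$ such that $fg\in\cH$ and $\|fg\|\leq c\|f\|\|g\|$ whenever $f,g\in\cH$ vanish at $x_0$. Then $\cH$ is a Pick space.
\end{prop}
\begin{proof}
Let $Y\ni x_0$ be finite. Taking norm preserving extensions, we see that the same inequality holds in $\cH_Y$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:Q}, it suffices to show that a nonzero positive $A_h$ has no nonzero null vector vanishing at $x_0$. By Lemma~\ref{lem:faithful} we may assume that $h(x_0)=1$. Put $b=(h-1)/(h+1)$, so that $b(x_0)=0$. The identity
\begin{equation*}
\|(h+1)g\|_Y^2-\|(h-1)g\|_Y^2=4\ip{A_hg}g
\end{equation*}
shows that $b$ is a contractive multiplier, so $\|b\|_Y\leq1$. If $A_hg=0$ and $g(x_0)=0$, it also shows that $u=(h+1)g$ satisfies $\|u\|_Y=\|bu\|_Y\leq c\|u\|_Y$. Hence $g=0$.
\end{proof}

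\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
By the closed graph theorem and uniform boundedness, $\|fg\|\leq C\|f\|\|g\|$ for some $C$. For $L>C$, Proposition~\ref{prop:algebra} applies to the equivalent norm $(|f(x_0)|^2+L^2\|f-f(x_0)\|^2)^{1/2}$.
\end{proof}

\subsection{The one-variable case}
By a weighted Hardy space we mean a space on $\D$ with kernel $k(z,w)=\sum_na_n(z\ov w)^n$, where $a_0=1$ and all $a_n>0$, on which $M_z$ is bounded. Put $a_n=0$ for $n<0$. We first record an obstruction to the interpolation of rows.

\begin{lem}\label{lem:rows}
Let $J\subset\{1,\dots,M\}$, let $\gamma_n\geq0$ for $n\in J$, and put
\begin{equation*}
\mu_m=\frac1{a_m}\sum_{n\in J}\gamma_na_{m-n}.
\end{equation*}
Suppose that every contractive $1\times|J|$ multiplier on a finite subset of $\D$ extends to a multiplier of norm at most $C$. Then $\sup_m\mu_m\leq C^2\max_{m\leq M}\mu_m$.
\end{lem}
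\begin{proof}
Consider the row $B=(\gamma_n^{1/2}z^n)_{n\in J}$. In the orthonormal basis $e_m=a_m^{1/2}z^m$, the operator $M_BM_B^*$ is diagonal with entries $\mu_m$. For $0<r<1$ let $S_r=\{z:z^{M+1}=r^{M+1}\}$. The space $K_{S_r}$ is spanned by the functions
\begin{equation*}
\sum_{l\equiv m\ (\mathrm{mod}\ M+1)}a_lr^{l-m}z^l,\qquad 0\leq m\leq M,
\end{equation*}
which tend to $a_mz^m$ as $r\to0$. So the square of the multiplier norm of $B|_{S_r}$ tends to $\mu=\max_{m\leq M}\mu_m$.

Extend each $B|_{S_r}$ using the hypothesis, and pass to a locally uniform limit along a sequence $r\to0$. We obtain a row $\widetilde B$ with $\|M_{\widetilde B}\|^2\leq C^2\mu$, such that $\widetilde B-B$ is divisible by $z^{M+1}$. In particular the coefficient of $z^n$ in the entry $\widetilde B_n$ is $\gamma_n^{1/2}$. Therefore
\begin{equation*}
C^2\mu\geq\|M_{\widetilde B}^*e_m\|^2\geq\sum_{n\in J,\ n\leq m}|\ip{\widetilde B_ne_{m-n}}{e_m}|^2=\mu_m.\qedhere
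\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
For $n\geq1$ let
\begin{equation*}
\ell(n)=1+\dist(n,\{1,2,4,8,\dots\}),\qquad w_n=\frac{n^2}{\ell(n)},
\end{equation*}
and consider the space with orthogonal monomials, $\|1\|=1$ and $\|z^n\|=Lw_n$. The constant $L$ will be chosen below. The function $\ell$ is $1$-Lipschitz and $1\leq\ell(n)\leq n$. So for $1\leq i\leq j$ and $m=i+j$,
\begin{equation}\label{eq:weights}
\frac{w_m}{w_iw_j}=\frac{m^2}{j^2}\,\frac{\ell(i)}{i^2}\,\frac{\ell(j)}{\ell(m)}\leq\frac4i+\frac4{\ell(m)}.
\end{equation}
Let $u,v$ be nonnegative sequences in $\ell^2$, and let $\sum'$ denote summation over $1\leq i\leq j$ with $i+j=m$. The inequalities of Young and Cauchy-Schwarz give
\begin{align*}
\sum_m\Big({\sum}'\frac{u_iv_j}{i}\Big)^2&\leq\Big(\sum_i\frac{u_i}i\Big)^2\|v\|^2\leq2\|u\|^2\|v\|^2,\\
\sum_m\Big({\sum}'\frac{u_iv_j}{\ell(m)}\Big)^2&\leq\|u\|^2\sum_jv_j^2\sum_{j<m\leq2j}\frac1{\ell(m)^2}.
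\end{align*}
The last inner sum is bounded independently of $j$, since at most four powers of $2$ can be nearest to a point of $(j,2j]$. Together with (\ref{eq:weights}), these estimates show that $\|fg\|\leq(C_0/L)\|f\|\|g\|$ whenever $f(0)=g(0)=0$, where $C_0$ is an absolute constant. Fix $L>C_0$. Then $M_z$ is bounded, and Proposition~\ref{prop:algebra} shows that we have a Pick space.

If some equivalent norm had the complete Pick property, then the hypothesis of Lemma~\ref{lem:rows} would hold for all $J$, with a single constant $C$. Let $q$ be a power of $2$, and take $J=\{5q,\dots,7q\}$, $M=7q$ and $\gamma_n=a_n=(Lw_n)^{-2}$. For $m<5q$ we have $\mu_m=0$. For $m\in J$ we have $\ell(m)\geq q$, so by (\ref{eq:weights})
\begin{equation*}
\mu_m\leq1+\frac1{L^2}\sum_{i=1}^{2q}\Big(\frac4i+\frac4q\Big)^2,
\end{equation*}
which is bounded independently of $q$. On the other hand, for $n\in J$ we have $w_n\leq49q$ and $w_{16q-n}\leq121q$, while $w_{16q}=256q^2$. Hence
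\begin{equation*}
\mu_{16q}\geq\frac{2q}{L^2}\Big(\frac{256}{49\cdot121}\Big)^2.
\end{equation*}
For large $q$ this contradicts Lemma~\ref{lem:rows}.
\end{proof}

For the last example we use the standard one-point extension criterion, a consequence of Parrott's theorem (see \cite[Chapter 7]{AM-book}). It says that a contractive $s\times t$ multiplier $W$ of $\cH_S$ extends contractively to $S\cup\{\lambda\}$ provided that
\begin{equation}\label{eq:parrott}
(I-W(z)W(w)^*)\Big(k(z,w)-\frac{k(z,\lambda)k(\lambda,w)}{k(\lambda,\lambda)}\Big)
\end{equation}
is a positive kernel on $S$. If this is so for all $S$, $W$ and $\lambda$, then the $s\times t$ Pick property follows by iteration and compactness.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(c)]
Put $N=t+2$. For small $\eps\geq0$ let
\begin{equation*}
c_N=-\eps,\qquad c_n=\frac{1+\eps}{1-2^{-N}}\,2^{-n}\quad(n\geq1,\ n\neq N),
\end{equation*}
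so that $\sum_n c_n=1$. Define $Q(\zeta)=1-\sum_n c_n\zeta^n$ and $k(z,w)=1/Q(z\ov w)=\sum_n a_n(z\ov w)^n$.

We first check that this kernel defines an equivalent norm on $H^2(\D)$. Write $Q(\zeta)=(1-\zeta)R_\eps(\zeta)$. The function $R_\eps$ has absolutely summable Taylor coefficients, and depends continuously on $\eps$ in the $\ell^1$ norm. The function $R_0$ has no zeros in $\ov\D$, so it is invertible in this algebra. The $a_n$ are the partial sums of the coefficients of $1/R_\eps$. For $\eps=0$ they are positive and tend to $1/R_0(1)>0$. Hence for all small $\eps$ they are bounded above and below by positive constants.

For $m\geq1$ we have $a_m=\sum_nc_na_{m-n}$. In Lemma~\ref{lem:rows} take $M=N-1$, $J=\{1,\dots,N-1\}$ and $\gamma_n=c_n$. Then $\mu_m\leq1$ for $m\leq M$, while $\mu_N=1+\eps/a_N$. So the $1\times(t+1)$ Pick property fails when $\eps>0$.

It remains to verify (\ref{eq:parrott}) for $s\times t$ multipliers, when $\eps$ is small in terms of $N$ alone. The second factor in (\ref{eq:parrott}) equals
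\begin{equation*}
k(z,w)\,k(z,\lambda)\,k(\lambda,w)\Big(\psi(z)\ov{\psi(w)}+Q(|\lambda|^2)\sum_nc_n(z^n-\lambda^n)\ov{(w^n-\lambda^n)}\Big),
\end{equation*}
where $\psi(z)=Q(z\ov\lambda)-Q(|\lambda|^2)$. Let $P$ be the positive kernel (\ref{eq:pick}) on $S$. On functions $v:S\to\C^s$ define a seminorm and an operator by
\begin{equation*}
|v|^2=\sum_{z,w\in S}\ip{P(z,w)v(w)}{v(z)},\qquad(Zv)(w)=\ov w\,v(w).
\end{equation*}
Fix $v$ and put $d_n=(Z^n-\ov\lambda^n)v$, so that $d_0=0$. Since $Q(|\lambda|^2)>0$, it suffices to prove that $\sum_nc_n|d_n|^2\geq0$. Let $r^2=\sum_{n\neq N}c_n|d_n|^2$. We will show that
\begin{equation}\label{eq:goal}
|d_N|\leq Cr
\end{equation}
for small $\eps$, where from now on $C$ denotes constants depending only on $N$. This is enough, since $\sum_nc_n|d_n|^2=r^2-\eps|d_N|^2$.

Because $Q(z\ov w)P(z,w)=I-W(z)W(w)^*$, every $u:S\to\C^s$ satisfies
\begin{equation}\label{eq:displacement}
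|u|^2-\sum_nc_n|Z^nu|^2=\Big\|\sum_wu(w)\Big\|^2-\Big\|\sum_wW(w)^*u(w)\Big\|^2.
\end{equation}
The last vector lies in $\C^t$. We can therefore choose a unit vector $(\alpha_0,\dots,\alpha_t)\in\C^{t+1}$ so that it vanishes for $u=\sum_i\alpha_iZ^id_1$. For this $u$, (\ref{eq:displacement}) gives
\begin{equation}\label{eq:small}
\sum_{n=1}^{N-1}2^{-n}|Z^nu|^2\leq|u|^2+\eps|Z^Nu|^2.
\end{equation}
From $Z^nd_1=d_{n+1}-\ov\lambda d_n$ we obtain, for all $n\geq0$,
\begin{equation*}
Z^nu=\sum_{j=0}^{N-1}\beta_jd_{n+j},\qquad\text{where }\beta_j=\alpha_{j-1}-\ov\lambda\alpha_j\text{ and }\alpha_{-1}=\alpha_{N-1}=0.
\end{equation*}
It follows that $|u|\leq Cr$ and $|Z^Nu|\leq C(r+|d_N|)$. For $1\leq j\leq N-1$, the coefficient of $d_N$ in $Z^{N-j}u$ is $\beta_j$, so by (\ref{eq:small})
\begin{equation*}
|\beta_j|\,|d_N|\leq|Z^{N-j}u|+Cr\leq C\big(r+\eps^{1/2}|d_N|\big).
\end{equation*}
Finally, the recursion $\alpha_{j-1}=\beta_j+\ov\lambda\alpha_j$ shows that $|\alpha_i|\leq\sum_{j\geq1}|\beta_j|$ for each $i$, so that $\sum_{j\geq1}|\beta_j|\geq N^{-1/2}$. Thus $|d_N|\leq C(r+\eps^{1/2}|d_N|)$. For small $\eps$ this gives (\ref{eq:goal}), and the proof is complete.
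\end{proof}

\end{document}
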